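\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Minimizers of every dimension]{Minimizers of every dimension for an aggregation model with power-law interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the interaction energy with kernel $|x|^\alpha/\alpha-|x|^\beta/\beta$ over probability measures on $\R^d$ in the nonconvex regime $\alpha>4$, $\beta<2$. For large $d$ and a range of $\beta$ near $2$ we find the minimizers explicitly: they are products of a regular simplex and a sphere. As $\beta$ varies, the dimension of the sphere runs through all integers from $2$ to a power of $d$. Minimizers supported on curves occur as well. For fixed exponents with $\beta$ near $2$, we show that in all high dimensions the support has dimension at most a small, explicit fraction of $d$.
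\end{abstract}

\maketitle

\section{Introduction and main results}

Particles that repel each other at short range and attract each other at long range often gather on thin sets. A basic question about the corresponding mean-field models is which dimensions these sets can have, and how the dimension depends on the interaction. For power laws, the minimizers that have been identified explicitly are, to our knowledge, supported on finite sets, on hyperspheres or on balls, so their dimension is $0$, $d-1$ or $d$. We show that this list is far from complete. Outside the convex regime there is a cascade of explicitly solvable phases, the number of which grows at least like a power of $d$, and every positive integer appears as the dimension of a minimizer in arbitrarily high codimension.

For a Borel probability measure $\mu$ on $\R^d$ and $\alpha>\beta>0$ let
$$
\mathcal E_{\alpha,\beta}[\mu]:=\frac12\iint\Big(\frac{|x-x'|^\alpha}{\alpha}-\frac{|x-x'|^\beta}{\beta}\Big)\,d\mu(x)\,d\mu(x')\,.
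$$
By a minimizer we always mean a global one. Minimizers exist and have compact support \cite{CCP,CFT}. We consider $\alpha>4$ and $1<\beta<2$. The relevant parameter turns out to be
$$
\tau:=(d+1)\,\theta_{\alpha,\beta}\,,\qquad
\theta_{\alpha,\beta}:=\sqrt{\frac{\alpha\beta}{8}}\,\Big(\frac{\alpha\beta}{2(\alpha-\beta)^2}\Big)^{\frac1{2-\beta}}.
$$
Since $\alpha<(\alpha-2)^2$, the number $\theta_{\alpha,\beta}$ tends to zero exponentially fast as $\beta\to2$.

For $3\le m<d$ let $\mu_{m,L,r}$ be the measure on $\R^{d-m}\times\R^m$ which is the product of the uniform distribution on the $d+1-m$ vertices of a regular simplex with edge length $L$ and the uniform distribution on a sphere of radius $r$. Its support consists of $d+1-m$ parallel spheres of dimension $m-1$.

\begin{theorem}\label{main1}
Let $\alpha>4$. There are $c_0>0$ and $d_0$ such that the following holds if $d\ge d_0$, $1<\beta<2$ and $3/4\le\tau\le d^{c_0}$. For every minimizer $\mu$ of $\mathcal E_{\alpha,\beta}$ there is an integer $m\ge1$ with $|m-\tau|<3/4$ and the following property.
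\begin{itemize}
\item[(a)] If $m\ge3$, then $\mu=\mu_{m,L,r}$ up to an isometry, where $(L,r)$ is the unique minimum point of $(L,r)\mapsto\mathcal E_{\alpha,\beta}[\mu_{m,L,r}]$. As $d\to\infty$, one has $L\to1$ and $r^2\sim m/(\sqrt\alpha\,d)$.
\item[(b)] If $m=1$, then $\supp\mu$ is the union of $d$ disjoint nondegenerate Lipschitz arcs.
\item[(c)] If $m=2$, then $\supp\mu$ is the union of $d-1$ disjoint compact sets, each contained in a two-dimensional Lipschitz graph.
\end{itemize}
\end{theorem}

If $\tau$ is within $1/4$ of an integer, then $m$ is that integer, and in case (a) the minimizer is unique up to isometries. Thus, for each $\alpha>4$, each large $d$ and each integer $j$ with $1\le j\le d^{c_0}-2$, there is an interval of exponents $\beta$ for which the support of every minimizer has dimension exactly $j$.

Our second result has no upper restriction on $\tau$. It therefore applies to fixed exponents in all high dimensions.

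\begin{theorem}\label{main2}
Let $\alpha>4$ and $\eta>0$. There are $\beta_0<2$ and $\tau_0$ such that, if $\beta_0<\beta<2$ and $\tau\ge\tau_0$, every minimizer $\mu$ of $\mathcal E_{\alpha,\beta}$ satisfies
$$
\dim_H\supp\mu\le(1+\eta)\,\theta_{\alpha,\beta}\,(d+1)\,.
$$
\end{theorem}

By Theorem \ref{main1}, the factor $1+\eta$ cannot be replaced by a number less than one.

\begin{remarks}
We comment on the statements and on earlier work.\\
(a) For $2\le\alpha\le4$ and $\beta\le2$ the energy is convex on centered measures, as observed by Lopes \cite{Lo}, so that one only has to verify the Euler--Lagrange conditions. This led to the explicit solutions in \cite{CS,DLM1,Fr,FM,Sh2}. In particular, Frank and Matzke \cite{FM} determined when, in this range, the minimizer is a hypersphere. They point out that the dimension of minimizers is unknown in much of the $(\alpha,\beta)$-plane. Their results for $\alpha=2$, applied in $\R^m$ rather than $\R^d$, are an ingredient of our proof.\\
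(b) For $\beta>2$ minimizers have finite support \cite{CFP}. For $\alpha>4$ and $\beta\ge2$ they are regular simplices with $d+1$ vertices, by work of Lim and McCann \cite{LM} and Davies, Lim and McCann \cite{DLM2}. Theorem \ref{main1} shows how this phase dissolves below $\beta=2$: the simplex loses its vertices one at a time, and each lost vertex adds a dimension to the sphere. This takes place at
$$
2-\beta\sim\frac{\log\big((\alpha-2)^2/\alpha\big)}{\log(d/\tau)}\,.
$$
(c) For $\alpha>4$ and $\beta<2$, Shu \cite{Sh3} proved uniqueness when $\alpha$ is slightly larger than $4$. Results on symmetry breaking for the limit $\alpha\to\infty$ and for other kernels are in \cite{BCH,Sh1}. We are not aware of an earlier explicit nonradial minimizer of $\mathcal E_{\alpha,\beta}$ with $\beta<2$.\\
(d) The transitions are discontinuous. Let $m\ge3$ and let $\beta$ move continuously so that $\tau$ crosses $[m,m+1]\subset[3,d^{c_0}]$. The optimal energies in the families $\mu_{m,L,r}$ and $\mu_{m+1,L,r}$ are continuous in $\beta$ and change their order. Hence for some $\beta$ there are two minimizers of different dimensions.\\
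(e) The mechanism is as follows. A direction of $\R^d$ can either accommodate one more vertex of the simplex, or it can be left free, so that all clusters spread in it. The two uses are equally profitable when the squared size of the clusters has a certain value $\epsilon$. Our main tool, Proposition \ref{slack}, makes this precise. It refines the identity behind the case $(\alpha,\beta)=(4,2)$ in \cite{DLM2}, a form of the Welch bound for frames, by adding to the covariance matrix a multiple of a local covariance matrix.\\
(f) The constants $c_0$, $d_0$ and $\beta_0$ are not computed, and the theorems say nothing about low dimensions. For $\tau>d^{c_0}$ we prove only the upper bound of Theorem \ref{main2}.
\end{remarks}

The systematic study of the dimension of minimizers began with Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR}. They proved the lower bound $2-\beta$ and reported that non-integer dimensions never appeared in their simulations. Whether the dimension is always an integer is a question we do not settle. Drops to intermediate dimensions were recently established by Kryvonos and Matzke \cite{KM} for Riesz energies on polytopes, where the faces of the polytope provide the lower-dimensional sets. In our problem the energy is invariant under all isometries, and the splitting $\R^{d-m}\times\R^m$ arises spontaneously. Clusters near the vertices of a full simplex, produced by a small diffusion, are studied by Lim and Seo \cite{LS}.

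\section{Background: The kernel and the case of quadratic attraction}

We fix $\alpha>4$ and put
$$
a=\frac\alpha2,\quad b=\frac\beta2,\quad\kappa=1-b,\quad n=d+1,\quad\gamma=\sqrt{\frac{ab}2},\quad\epsilon=\Big(\frac\gamma{a-b}\Big)^{1/\kappa},
$$
so that $\tau=\gamma\epsilon n$. \emph{Throughout, $\kappa$ is sufficiently small and $\tau\ge3/4$.} The hypotheses of Theorem \ref{main1} force this when $d_0$ is large. Positive constants $c,C$ depend only on $\alpha$. The symbol $o(1)$ denotes a quantity tending to zero with $\kappa$, uniformly in everything else. Note that $\gamma\ge1+c$ and $c\le\kappa\log(1/\epsilon)\le C$. In particular, any fixed positive power of $\epsilon$ is much smaller than any fixed power of $\kappa$.

For two points we write $\rho=|x-x'|^2$ and $t=1-\rho$. Let
$$
H(t):=1-\frac{2\gamma\epsilon^\kappa}{b}\,\rho^b+\frac b{a-b}\,\rho^a .
$$
Since $2\gamma\epsilon^\kappa=ab/(a-b)$, minimizing $\mathcal E_{\alpha,\beta}[\mu]$ is the same as minimizing
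$$
\cH:=\iint H(t)\,dw\,dw\,,\qquad w:=n\mu\,.
$$
We have $H(1)=1$, $H(0)=H'(0)=0$, $H''(0)=2\gamma^2$ and
\begin{equation}\label{Hder}
H'=2\gamma\epsilon^\kappa\big(\rho^{-\kappa}-\rho^{a-1}\big),\qquad
H''=2\gamma\epsilon^\kappa\big(\kappa\rho^{-1-\kappa}+(a-1)\rho^{a-2}\big)>0\,.
\end{equation}
Let $g(t):=H(t)-t^2$.

\begin{lemma}\label{kernel}
There is a $c_1\in(0,\frac1{10}]$ such that, with $\delta:=\epsilon^{c_1}$,
\begin{gather*}
H\ge ct^2\ \text{ for }\rho\ge0\,,\qquad g\ge ct^2\min\{\rho,1\}\ \text{ for }\rho\ge\delta^5,\\
g\ge(\gamma^2-1-C\delta)\,t^2\ \text{ for }|t|\le2\delta\,.
\end{gather*}
\end{lemma}

\begin{proof}
The last bound is Taylor's formula. By \eqref{Hder},
$$
\frac{H(t)}{t^2}=\int_0^1(1-s)H''(st)\,ds\ge(1-o(1))\,a\int_0^1(1-s)(1-st)^{a-2}\,ds\,.
$$
The function $a\int_0^1(1-s)(1-st)^{a-2}ds$ decreases strictly in $t$ and equals $1$ at $t=1$. This gives the first bound, and the second one for $\rho$ larger than any fixed positive constant. Finally, $g\ge\rho\,(2-\rho-\frac a{a-b}\rho^{-\kappa})$. Here $\frac a{a-1}<2$, and $\rho^{-\kappa}\le C^{c_1}$ for $\rho\ge\delta^5$. So $g\ge c\rho$ for $\delta^5\le\rho\le c$, if $c_1$ is small.
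\end{proof}

For $m\ge1$ let $K_m\le1$ be the best constant in the inequality
\begin{equation}\label{Km}
\iint|y-y'|^{2b}\,d\nu\,d\nu\le K_m\Big(\iint|y-y'|^2\,d\nu\,d\nu\Big)^b
\end{equation}
for probability measures $\nu$ on $\R^m$. By scaling, the optimizers are the dilates of the minimizers of $\mathcal E_{2,\beta}$. We use \cite[Theorems 1 and 2]{FM}, the second of which goes back to \cite{CV,CS} and, for $m=1$, to \cite{Fr}. They say that for $m\ge3$ the minimizer is uniform on a sphere, while for $m=1,2$ it has a density proportional to $(\varrho^2-|y|^2)_+^{(2-\beta-m)/2}$ with $\varrho^{2\kappa}=\Gamma(1+\kappa)\Gamma(\frac m2+b)/\Gamma(\frac m2+1)$. In all cases the optimizer is radial and $|y|^2\le3\int|y|^2d\nu$ on its support. In the second case both double integrals in \eqref{Km} equal $m\varrho^2/(1+\kappa)$. Writing $K_m=e^{-\kappa\lambda_m}$ and $\psi=\Gamma'/\Gamma$, we obtain
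\begin{align}
K_m&=\Big(\frac m{1+\kappa}\Big)^\kappa\,\frac{\Gamma(1+\kappa)\Gamma(\frac m2+b)}{\Gamma(\frac m2+1)}&&(m=1,2),\label{K12}\\
\lambda_m&=\frac1\kappa\int_b^1\Big(\log2+\psi\big(\tfrac{m-1}2+s\big)-\psi(m-1+s)\Big)ds&&(m\ge3).\label{K3}
\end{align}
The second formula comes from the beta integral for the moments of $|\omega-\omega'|$ on the sphere. Put $\Phi_0:=0$ and
$$
\Phi_m:=\min_{X\ge0}\Big(m+\frac{X^2}m-\frac2b\,K_m\tau^\kappa X^b\Big),\qquad\Phi_*:=\min_{m\ge0}\Phi_m\,.
$$
It will turn out that $n+\Phi_m$ is approximately the least energy of $n-m$ clusters.

\begin{lemma}\label{Phi}
If $|m-\tau|\ge3/4$, then $\Phi_m\ge\Phi_*+c\kappa/\tau$. Moreover, $\Phi_*\le-2\kappa\tau/b+C\kappa$.
\end{lemma}

\begin{proof}
The optimal $X$ satisfies $X^{1+\kappa}=mK_m\tau^\kappa$. With $p=2\kappa/(1+\kappa)$ this gives $\Phi_m=m-\tau^pA_m$, where $A_0=0$ and $A_m=m^{1-p}e^{-p\lambda_m}/(1-p)$. Thus
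$$
\Phi_{m+1}-\Phi_m=1-(\tau/\tau_m)^p,\qquad\tau_m^{-p}:=A_{m+1}-A_m\,.
$$
The first assertion follows once we show that $m+0.3\le\tau_m\le m+0.7$ for all $m\ge0$.

For large real $m$, \eqref{K3} and the expansion of $\psi$ give $\lambda_m=\frac b{2m}+O(m^{-2})$ and $\partial_m\lambda_m=-\frac b{2m^2}+O(m^{-3})$, uniformly in $\kappa$. Hence $(\partial_mA_m)^{-1/p}=m+O(\kappa+1/m)$, and $\tau_m=m+\frac12+O(\kappa+1/m)$.

It remains to treat finitely many $m$, and for these we let $\kappa\to0$. In the limit,
$$
\log\tau_m=(m+1)\big(\log(m+1)+\lambda_{m+1}\big)-m(\log m+\lambda_m)-1\,,
$$
where the middle term is absent for $m=0$. By \eqref{K12} and \eqref{K3}, the limits of the $\lambda_m$ are given by $\lambda_1=2-2\log2$ and, for $m\ge2$,
$$
m\lambda_m=m\int_0^1\frac{s^{m-1}}{1+s}\,ds=\frac12+\int_0^1\frac{s^m}{(1+s)^2}\,ds\,.
$$
So $\tau_0=e/4\approx0.68$ and $\tau_1=4/e\approx1.47$. For $m\ge2$,
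$$
\log\tau_m=\int_m^{m+1}\log s\,ds-\int_0^1\frac{s^m(1-s)}{(1+s)^2}\,ds\,.
$$
The last integral lies between $0$ and $\frac1{4m(m+1)}$. Therefore
$$
m+\tfrac13<\sqrt{m(m+1)}\,\Big(1-\frac1{4m(m+1)}\Big)\le\tau_m\le m+\tfrac12\,.
$$

For the second assertion take $X=m=\lceil\tau\rceil$ and use $\lambda_m\le C/m$.
\end{proof}

\section{Bounds on the energy}

From now on $\mu$ is a minimizer with barycenter $0$, $S=\supp\mu$, and
$$
U(x):=\int H(t(x,x'))\,dw(x')\,.
$$
The Euler--Lagrange conditions \cite{BCLR} say that $U\ge\cH/n$ on $\R^d$, with equality on $S$. The unit simplex shows that $\cH\le n$. Hence $U\le1$ on $S$.

\begin{lemma}\label{upper}
We have $\cH\le n+\Phi_*+C\epsilon\tau$.
\end{lemma}

\begin{proof}
Choose $m$ with $\Phi_m=\Phi_*$, so that $1\le m\le\tau+1$, and let $X\le C\tau$ be optimal in the definition of $\Phi_m$. Let $\nu$ be the centered optimizer of \eqref{Km} with $2\gamma n\int|y|^2d\nu=X$. Then $|y|^2\le C\epsilon$ on $\supp\nu$. Let $N=n-m$ and let $\xi_1,\dots,\xi_N\in\R^{N-1}$ be unit vectors forming a regular simplex. As a trial measure take the distribution of
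$$
\Big(\big(\tfrac{N-1}{2N}-|y|^2\big)^{1/2}\,\xi_i\,,\ y\Big)\in\R^d,
$$
where $i$ is uniform and $y$ has law $\nu$. Pairs with the same index have $|y-y'|^2\le\rho\le C\epsilon$. They contribute at most $n+m-\frac2bK_m\tau^\kappa X^b+C\epsilon\tau$. Pairs with different indices have $t=2y\cdot y'+O(\epsilon/n)$ and $H\le\gamma^2(1+C\epsilon)t^2$. As $\nu$ is radial, they contribute at most $X^2/m+C\epsilon\tau$.
\end{proof}

We turn to the lower bound. For functions, $\|\cdot\|$ is the norm of $L^2(w)$; for matrices it is the Hilbert--Schmidt norm. Let $t_z=t(z,\cdot)$, $q(x)=|x|^2$, $\bar q=\int q\,d\mu$ and $\Sigma=2\int x\otimes x\,dw$. The decomposition
$$
t=(1-2\bar q)-(q(x)-\bar q)-(q(x')-\bar q)+2x\cdot x'
$$
is orthogonal in $L^2(w\otimes w)$, and $n(1-2\bar q)=n-\tr\Sigma$. Therefore
\begin{equation}\label{welch}
\iint t^2\,dw\,dw=n+\|\Sigma-I\|^2+(d-\tr\Sigma)^2+2n\|q-\bar q\|^2 .
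\end{equation}
For $z\in S$, Lemma \ref{kernel} and $U(z)\le1$ give $\|t_z\|\le C$. Since $\int t_z\,dw=n(1-|z|^2-\bar q)$, it follows that on $S$
\begin{equation}\label{sphere}
|z|^2=\tfrac12+O(n^{-1/2})\,,\qquad2x\cdot x'=t+O(n^{-1/2})\,,\qquad\rho\le3\,.
\end{equation}
Here $n^{-1/2}\le C\delta^5$, because $\tau\ge3/4$. From $U\le1$ we also get
\begin{equation}\label{mass}
w\{x':\rho(z,x')\le\delta^2\}\le1+C\delta\,,\qquad w\{|t_z|>s\}\le Cs^{-2}.
\end{equation}

We use the positive definite kernel $k(x,x'):=(2x\cdot x')^2e^{-\rho/\delta^4}$. On $S\times S$ we have $k\le1+C\delta$, and $k\ge1-C\delta$ if $\rho\le\delta^5$. Since $\int(2x\cdot x')^2dw(x')\le C$, we have for $x\in S$ and $j=1,2$
\begin{equation}\label{kbounds}
\int_{\rho>\delta^2}k\,dw\le Ce^{-1/\delta^2},\qquad\int k\,dw\le1+C\delta\,,\qquad\int k\rho^j\,dw\le C\delta^{4j}.
\end{equation}
Define
$$
\cD[f]:=\frac12\iint k\,(f(x)-f(x'))^2\,dw\,dw\,,\qquad B:=\iint k\,(x-x')\otimes(x-x')\,dw\,dw\,.
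$$
As $k$ is positive definite,
\begin{equation}\label{Dbound}
\cD[f]\le(1+C\delta)\|f\|^2,\qquad0\le B\le(1+C\delta)\Sigma\,.
\end{equation}
Let $\chi$ be the continuous odd function which equals $t$ on $[0,\delta]$, $2\delta-t$ on $[\delta,2\delta]$ and $0$ on $[2\delta,\infty)$. Finally, let
$$
G(z):=\int_{\rho\ge\delta^5}g(t_z)\,dw\,,\qquad G:=\int G(z)\,dw(z)\,,\qquad J:=\iint_{\rho<\delta^5}\rho\,dw\,dw\,,
$$
and $T:=G+J+\tau$.

\begin{lemma}\label{dirichlet}
For $z\in S$,
\begin{equation}\label{Dpoint}
(\gamma^2-1)\cD[\chi(t_z)]\le(1+C\delta)G(z)\,,\qquad(\gamma^2-1)\cD[t_z]\le(1+C\delta)G(z)+C\delta\,.
\end{equation}
Moreover, $\tr\Sigma B\le\int\cD[\chi(t_z)]\,dw(z)+C\delta T$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{Dbound} and Lemma \ref{kernel}. For the others we use
$$
\cD[t_z]\le(1+\delta)\cD[\chi(t_z)]+(1+\delta^{-1})\cD[t_z-\chi(t_z)]\,.
$$
The function $t-\chi(t)$ is $2$-Lipschitz and vanishes on $[-\delta,\delta]$. Also,
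$$
|t_z(x)-t_z(x')|^2\le8\rho(x,x')\rho(x,z)+2\rho(x,x')^2.
$$
Hence
$$
\cD[t_z-\chi(t_z)]\le C\int_{|t_z(x)|>\delta}\Big(\delta^4\rho(x,z)+\int k\rho^2\,dw(x')\Big)\,dw(x)\,.
$$
By \eqref{mass} and \eqref{kbounds} this is at most $C\delta^2$, which proves \eqref{Dpoint}. Its integral over $z$ is at most
$$
C\delta^4\iint_{|t|>\delta}\rho\,dw\,dw+C\delta^{-2}\iint k\rho^2\,dw\,dw\le C\delta^2T\,.
$$
Indeed, by Lemma \ref{kernel} the first double integral is at most $J+C\delta^{-2}G$. The second is at most $C\delta^4(J+G)+Cne^{-1/\delta^2}$, and $ne^{-1/\delta^2}\le\delta^4\tau$. Finally, since $w$ is centered, $\int\cD[t_z]\,dw(z)=\tr\Sigma B+n\cD[q]\ge\tr\Sigma B$.
\end{proof}

The next result is the basis of both theorems. It concerns the matrix
$$
\Xi:=\Sigma+(\gamma-1)B-I\,.
$$

\begin{proposition}\label{slack}
We have $G+\tr\Sigma B\le C\tau$, and each of the quantities
$$
\|\Xi\|^2,\qquad n\|q-\bar q\|^2,\qquad|\tr(\Sigma-B)B|\,,\qquad G-(\gamma^2-1)\int\cD[\chi(t_z)]\,dw(z)
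$$
is at most $C(\kappa+\delta\tau)$. Moreover, $\gamma\tr B=\tau(1+o(1))+O(\sqrt\tau)$.
\end{proposition}

\begin{proof}
Let $s=\gamma J/\tau$ and $\phi(s)=s-s^b/b+\kappa/b$. Then
$$
\phi(s)=\int_1^s(1-u^{-\kappa})\,du\ge c\kappa\min\{|s-1|^2,|s-1|\}\,.
$$
By H\"older's inequality and \eqref{mass},
$$
\frac{2\gamma\epsilon^\kappa}b\iint_{\rho<\delta^5}\rho^b\,dw\,dw\le(1+C\delta)\,\frac{2\tau}b\,s^b .
$$
Since $g\ge2\rho-\rho^2-\frac{2\gamma\epsilon^\kappa}b\rho^b$, we get
\begin{equation}\label{near}
\iint_{\rho<\delta^5}g\,dw\,dw\ge-2(\gamma-1)J+2\tau\phi(s)-\frac{2\kappa\tau}b-C\delta(J+\tau)\,.
\end{equation}
Together with $\cH\le n$ and \eqref{welch}, this shows that $G\le C(J+\tau)$, so $T\le C\tau(1+s)$. Expanding $\|\Xi\|^2$ gives
$$
\|\Sigma-I\|^2=\|\Xi\|^2+2(\gamma-1)\tr B-(\gamma^2-1)\tr\Sigma B+(\gamma-1)^2\tr(\Sigma-B)B\,.
$$
We combine this with \eqref{welch}, \eqref{near} and Lemma \ref{dirichlet}, and find
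\begin{align*}
\cH-n+\frac{2\kappa\tau}b+C\delta T&\ge\|\Xi\|^2+2n\|q-\bar q\|^2+(\gamma-1)^2\tr(\Sigma-B)B\\
&\quad+2(\gamma-1)(\tr B-J)+2\tau\phi(s)\\
&\quad+\Big[G-(\gamma^2-1)\int\cD[\chi(t_z)]\,dw(z)\Big].
\end{align*}
Each of the six terms on the right is at least $-C\delta T$. This follows from \eqref{Dbound}, from Lemma \ref{dirichlet}, which also gives $\tr\Sigma B\le CT$, and from the lower bound on $k$. By Lemmas \ref{Phi} and \ref{upper}, the left side is at most $C\kappa+C\delta T$. In particular $\tau\phi(s)\le C\kappa+C\delta\tau(1+s)$. As $\delta=o(\kappa)$, this forces $s\le C$ and $T\le C\tau$. All six terms are therefore $O(\kappa+\delta\tau)$. The fifth gives $|s-1|^2\le C(\tau^{-1}+\delta/\kappa)$, and then the fourth gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{main2}}

We bound the dimension of $S$ by that of the kernel of the Hessian of $U$. For $x\in S$ let $\Lambda(x):=\int_{\rho>1/2}H'(t_x)\,dw$.

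\begin{lemma}\label{hessian}
Let $x\in S$. Then
\begin{equation}\label{Lambda}
|\Lambda(x)|\le C\Big(\int_{\rho>1/2}t_x^2\,dw\Big)^{1/2}+C\int_{\rho\le1/2}\rho^{1/4}\,dw\,,
\end{equation}
and $\int_{\rho\le1/2}\rho^{-\kappa}dw\le C$. Moreover, $U(x+e)=U(x)+\frac12\langle e,D^2U(x)e\rangle+o(|e|^2)$ as $e\to0$, where
\begin{equation}\label{Hess}
D^2U(x)=4\int H''(t_x)\,(x-x')\otimes(x-x')\,dw-2\int H'(t_x)\,dw\;I\ \ge0\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $0=-x\cdot\nabla U(x)=\int H'(t_x)\,2(x-x')\cdot x\,dw$. The region $\rho\le1/2$ contributes at most the last term in \eqref{Lambda}. In the remaining region we use $|H'|\le C|t|$ and
$$
2(x-x')\cdot x=1+(q(x)-\bar q)-t-(q(x')-\bar q)\,.
$$
Since $\|t_x\|\le C$ and, by \eqref{sphere}, $\|q-\bar q\|\le C$, we obtain \eqref{Lambda}. In particular $|\Lambda|\le C$.

Next we argue as in \cite{BCLR}. The second differences of $U$ at $x$ are nonnegative and $|\cdot|^\beta$ is convex, so Fatou's lemma gives $\int\rho^{-\kappa}dw<\infty$. The first order Taylor remainder of $|\cdot|^\beta$ at $v$ is at most $C|e|^2|v|^{-2\kappa}$, so the expansion follows by dominated convergence. Taking the trace in \eqref{Hess} and using \eqref{Hder},
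$$
2d\Big(c\int_{\rho\le1/2}\rho^{-\kappa}dw-C\Big)\le Cn+C\kappa\int_{\rho\le1/2}\rho^{-\kappa}dw\,.
$$
This is the remaining bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In this proof $o(\cdot)$ refers to the joint limit $\kappa\to0$, $\tau\to\infty$. Call a symmetric matrix \emph{negligible} if it is the sum of one with operator norm $o(1)$ and one of rank $o(\tau)$. This is the case if its trace norm, or its squared Hilbert--Schmidt norm, is $o(\tau)$.

\medskip
\emph{Step 1.} We determine the spectrum of $\Sigma$. Use an orthonormal basis in which $\gamma B$ is diagonal, with entries $p_j\ge0$. Then $(\Sigma-B)_{jj}=1-p_j+\Xi_{jj}$, and this is at least $-C\delta\Sigma_{jj}$ by \eqref{Dbound}. Since $\|B\|^2\le C\tr\Sigma B\le C\tau$, Proposition \ref{slack} gives
$$
\sum_jp_j|1-p_j|\le\gamma\tr(\Sigma-B)B+C\delta\tr\Sigma B+\gamma\|B\|\,\|\Xi\|=o(\tau)\,.
$$
Let $\Pi$ be the spectral projection of $\gamma B$ for $(\frac12,\infty)$. Then $\gamma B-\Pi$ has trace norm $o(\tau)$. Hence $\Pi$ has rank $\tau+o(\tau)$, and $\Sigma-I+(1-\gamma^{-1})\Pi$ is negligible.

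\medskip
\emph{Step 2.} Fix $x\in S$. Let $M$ be the first integral in \eqref{Hess} and
$$
M_0:=\int(x-x')\otimes(x-x')\,dw=\tfrac12\Sigma+n\,x\otimes x\,.
$$
We split $M-2\gamma^2M_0$ according to whether $|t_x|\le\tau^{-1/4}$ or not. The first part lies between $\pm C\tau^{-1/4}M_0$. It is negligible, since $M_0\le I$ on a subspace of codimension $o(\tau)$. The second part has trace norm at most $C\sqrt\tau$, by \eqref{mass} and Lemma \ref{hessian}. Thus $M-\gamma^2I+(\gamma^2-\gamma)\Pi$ is negligible.

By the min-max principle, $M$ has $\tau+o(\tau)$ eigenvalues below $(\gamma+\gamma^2)/2$. This number is positive, so it bounds the multiplicity of the lowest eigenvalue. By \eqref{Hess}, the kernel of $D^2U(x)$ is either trivial or the lowest eigenspace of $M$. So its dimension is at most $(1+\eta)\tau$.

\medskip
\emph{Step 3.} Since $U$ is constant on $S$, every limit of directions $(x'-x)/|x'-x|$ with $S\ni x'\to x$ belongs to the kernel of $D^2U(x)$. A set which has, at each of its points, all such limits in a subspace of dimension at most $j$ is covered by countably many $j$-dimensional Lipschitz graphs; see \cite[Lemma 15.13]{Ma}. This proves the theorem.
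\end{proof}

\section{Decomposition into clusters}

For the rest of the paper we assume $\tau\le n^{c_0}$. We choose $c_0\le1/100$ so small that
\begin{equation}\label{c0}
\tau^2\big(\delta+\gamma^{-1/(4\kappa)}\big)\le n^{-c_0}.
\end{equation}
This is possible because both terms in the parentheses are at most $\epsilon^c$, and $\epsilon\le n^{c_0-1}$. Now $\kappa$ is comparable to $1/\log n$, and the four quantities in Proposition \ref{slack} are at most $C\kappa$. With $o(1)$ understood in operator norm, this and \eqref{Dbound} give
\begin{equation}\label{Sigma}
\Sigma+(\gamma-1)B=I+o(1)\,,\qquad\gamma^{-1}-o(1)\le\Sigma\le1+o(1)\,.
\end{equation}
Let $R:=n^{-9/20}$.

\begin{proposition}\label{clusters}
The set $S$ is a disjoint union of compact sets $S_1,\dots,S_N$ of diameter at most $R$ and mass $w_i:=w(S_i)=1+o(1)$. Points in different sets satisfy $t=o(1)$. The barycenters $c_i$ span a subspace $V$ of dimension $N-1$, and
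\begin{equation}\label{gram}
\min_{\lambda\in\R}\sum_jw_j\,(2c_j\cdot v-\lambda)^2=(2+o(1))\,|v|^2\qquad\text{for }v\in V\,.
\end{equation}
\end{proposition}

We write $\E_i$ and $\Var_i$ for mean and variance with respect to $w|_{S_i}/w_i$, and $\E_{ij}$ for the mean with respect to the product of two such measures.

\begin{proof}
\emph{Step 1.} We find the clusters. Let $z\in S$ and consider the norm $\|f\|_*^2=\|f\|^2+(\gamma-1)\cD[f]$. The function $t_z(x)$ equals a constant plus $2z\cdot x-(q-\bar q)$, and $\|q-\bar q\|_*=o(1)$. By \eqref{Sigma} and \eqref{sphere},
$$
\|t_z\|_*^2\ge2\langle z,(\Sigma+(\gamma-1)B)z\rangle-o(1)=1-o(1)\,.
$$
With \eqref{Dpoint} this yields $\|t_z\|^2+\frac12G(z)\ge1-o(1)$. On the other hand,
$$
1\ge U(z)\ge\|t_z\|^2+G(z)-o(1)\,.
$$
Hence $G(z)=o(1)$ and $\|t_z\|^2=1+o(1)$. By Lemma \ref{kernel} there is a $\varrho=o(1)$ such that, for every $z\in S$,
$$
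\int_{|x-z|>\varrho}t_z^2\,dw=o(1)\,,\qquad w\{|x-z|\le\varrho\}=1+o(1)\,.
$$
If $z,z'\in S$ and $|z-z'|>2\varrho$, we apply the first bound at $z$ and the second at $z'$, and obtain $t(z,z')=o(1)$. So $|z-z'|\le2\varrho$ is an equivalence relation on $S$. Its classes $S_i$ are compact and have mass $1+o(1)$. Also $\Lambda=o(1)$ on $S$, by \eqref{Lambda}.

\medskip
\emph{Step 2.} We bound the diameters. Let $x_0,x_1\in S_i$ be distinct, $e=x_1-x_0$ and $\bar x=(x_0+x_1)/2$. Then $(\nabla U(x_1)-\nabla U(x_0))\cdot e=0$. The contribution of $S\setminus S_i$ to the left side is
$$
\int_{S\setminus S_i}\big(H'(t_{x_1})-H'(t_{x_0})\big)(t_{x_1}-t_{x_0})\,dw-|e|^2\big(\Lambda(x_0)+\Lambda(x_1)\big)\,.
$$
Here $t_{x_1}-t_{x_0}=-2e\cdot(\bar x-x')$ and $H''=2\gamma^2+o(1)$. In view of \eqref{Sigma}, this contribution is at least $(4\gamma^2-o(1))\big(\langle e,\Sigma e\rangle+2n(e\cdot\bar x)^2\big)$. The contribution of $S_i$ is at least $-4\gamma|e|^2\int_0^1P(x_0+se)\,ds$, where
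$$
P(x):=\epsilon^\kappa\int_{S_i}|x-x'|^{-2\kappa}\,dw(x')\,.
$$
Therefore
\begin{equation}\label{twopoint}
\gamma\langle e,\Sigma e\rangle+n(e\cdot\bar x)^2\le(1+o(1))\,|e|^2\int_0^1P(x_0+se)\,ds\,.
\end{equation}
For any vector $v$ there is an $s_0$ with $|v+se|\ge|e||s-s_0|$ for all $s$. So the last integral is at most $(1+o(1))(\epsilon/|e|^2)^\kappa$. By \eqref{Sigma}, $(|e|^2/\epsilon)^\kappa\le1+o(1)$. This means $|e|^2\le\epsilon^{1-o(1)}\le R^2$.

\medskip
\emph{Step 3.} We show that the barycenters nearly form a regular simplex. Applying the argument for \eqref{Dbound} on each $S_j$ and using \eqref{kbounds}, we find for $|f|\le1$
$$
\cD[f]\le(1+C\delta)\sum_jw_j\Var_jf+Cne^{-1/\delta^2}.
$$
We take $f=\chi(t_z)$, which vanishes on the cluster of $z$. For pairs in different clusters, Lemma \ref{kernel} gives $g\ge(\gamma^2-1-C\delta)\chi^2+c(t-\chi)^2$. The bound on the fourth quantity in Proposition \ref{slack} thus implies
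$$
\sum_{i\ne j}\Big((\E_{ij}\chi)^2+\E_{ij}(t-\chi)^2\Big)\le C\kappa\,.
$$
So the matrix $\bar t_{ij}:=\E_{ij}t$ is $I+o(1)$ in operator norm. If $\sum s_i=0$, then
$$
2\Big|\sum_is_ic_i\Big|^2=\sum_{i,j}s_is_j\bar t_{ij}=(1+o(1))\sum_is_i^2 .
$$
Hence the $c_i$ are affinely independent. Since $\sum w_ic_i=0$, their span has dimension $N-1$. Passing to the adjoint of $s\mapsto\sum s_ic_i$ gives \eqref{gram}.
\end{proof}

Let $m:=n-N=\dim V^\perp$. We write the points of $S_i$ as $c_i+u$, where $u=v+y$ with $v\in V$ and $y\in V^\perp$. Let $\nu_i$ be the law of $u$. It is a centered probability measure on $\{|u|\le R\}$. Put $Z_i:=\E_i|v|^2$. The next lemma separates the positions of the clusters from their shapes.

\begin{lemma}\label{cross}
Let $|t_0|\le R^2$, $h(s):=H(t_0+2s)$, $\ell(s):=H'(t_0+2s)-2H''(t_0)s$ and $\ell_j(u):=\int\ell(u\cdot u')\,d\nu_j(u')$. Then
\begin{align*}
\sum_{i\ne j}w_iw_j\E_{ij}H(t)&\ge\sum_{i\ne j}w_iw_j\E_{ij}h(u\cdot u')+\frac12\sum_{i\ne j}(\bar t_{ij}-t_0)^2+4\gamma^{3/2}\sum_iZ_i\\
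&\quad-C\sum_i\Var_i|u|^2-C\sum_{i,j}\E_i\ell_j^2\,.
\end{align*}
\end{lemma}

\begin{proof}
On $S_i\times S_j$ we have $t=t_0+2u\cdot u'+\Delta$, where
$$
\Delta=\bar t_{ij}-t_0+f_{ij}(u)+f_{ji}(u')\,,\qquad f_{ij}(u)=2(c_j-c_i)\cdot v-|u|^2+\E_i|u|^2 .
$$
The three parts of $\Delta$ are orthogonal to each other and to $u\cdot u'$. For $i\ne j$, Taylor's formula gives
$$
H(t)\ge h(u\cdot u')+H'(t_0+2u\cdot u')\Delta+(\gamma^2-o(1))\Delta^2 .
$$
The mean of the middle term is $\E_{ij}[\ell(u\cdot u')\Delta]$. Its square is at most $C\,\E_{ij}\Delta^2\,(\E_i\ell_j^2+\E_j\ell_i^2)$. Thus
$$
\E_{ij}H\ge\E_{ij}h+\gamma^{7/4}\big((\bar t_{ij}-t_0)^2+\E_if_{ij}^2+\E_jf_{ji}^2\big)-C\big(\E_i\ell_j^2+\E_j\ell_i^2\big)\,.
$$
By \eqref{gram}, $\sum_jw_jf_{ij}^2\ge(2-o(1))|v|^2$, where the sum includes $j=i$. Since $\E_if_{ii}^2=\Var_i|u|^2$, the lemma follows by summation.
\end{proof}

\begin{proposition}\label{count}
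We have $|m-\tau|<3/4$.
\end{proposition}

\begin{proof}
Let $X=2\gamma\sum w_i\E_i|y|^2$, and read $X^2/m$ as $0$ if $m=0$. We apply Lemma \ref{cross} with $t_0=0$. For $|s|\le R^2$ we have $\ell(s)=O(R^4)$ and $h(s)=4\gamma^2s^2+O(R^6)$. Moreover, restricting to $V^\perp$ and using the Cauchy--Schwarz inequality,
$$
4\gamma^2\sum_{i,j}w_iw_j\E_{ij}(u\cdot u')^2=4\gamma^2\Big\|\sum_iw_i\E_i\,u\otimes u\Big\|^2\ge\frac{X^2}m\,.
$$
As $n^2R^6=n^{-7/10}$ and $nR^4=n^{-4/5}$, pairs in different clusters contribute to $\cH$ at least
$$
X^2/m+4\gamma^{3/2}\sum_iZ_i-Cn^{-7/10}.
$$

Pairs in the same cluster contribute at least $\sum w_i^2(1-D_i)$, where $D_i=\frac{2\gamma\epsilon^\kappa}b\E_{ii}\rho^b\le CR^2$. Since $\sum w_i^2=n+m+\sum(w_i-1)^2$, this is at least $n+m-\sum w_iD_i-CnR^4$. Let $\rho_*=\epsilon\gamma^{-1/(4\kappa)}$. By concavity,
$$
\frac{\epsilon^\kappa}b\rho^b\le\frac{\epsilon^\kappa}b\big(|y-y'|^2+\rho_*\big)^b+\gamma^{1/4}|v-v'|^2\le\frac{\epsilon^\kappa}b|y-y'|^{2b}+C\rho_*+\gamma^{1/4}|v-v'|^2 .
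$$
Now \eqref{Km} and Jensen's inequality give
$$
\sum_iw_iD_i\le\frac2bK_m\tau^\kappa X^b+Cn\rho_*+(4\gamma^{5/4}+o(1))\sum_iZ_i\,,
$$
the first term being absent if $m=0$. Altogether, by \eqref{c0}, $\cH\ge n+\Phi_m-o(\kappa/\tau)$. Comparison with Lemmas \ref{upper} and \ref{Phi} completes the proof.
\end{proof}

\section{Completion of the proof of Theorem \ref{main1}(a)}

It remains to pass from an approximate description to an exact one. We will show that the repulsion within the clusters dominates all the nonconvex parts of the energy. For a kernel $F$ we write $\langle\zeta,F\zeta'\rangle=\iint F\,d\zeta\,d\zeta'$. The constants in the following lemma do not depend on the dimension.

\begin{lemma}\label{moments}
Let $r\le R$, let $\nu$ and $\sigma$ be probability measures on $\{|u|\le R\}$ and $\{|u|=r\}$, respectively, and let $\zeta=\nu-\sigma$. Then $Q:=-\langle\zeta,\rho^b\zeta\rangle\ge0$. If
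$$
\Omega^2\ge\frac Q{\kappa R^2}+\frac1{2R^4}\int(|u|^2-r^2)^2\,d\nu\,,
$$
then
$$
\Big|\int u^{\otimes l}\,d\zeta\Big|\le(CR)^l\,\Omega\quad(l\ge1)\,,\qquad|\langle\zeta,\rho^a\zeta\rangle|\le CR^4\Omega^2 .
$$
\end{lemma}

\begin{proof}
We use Schoenberg's representation by Gaussians. With
$$
I_s:=\langle\zeta,e^{-s\rho}\zeta\rangle=\sum_{l\ge0}\frac{(2s)^l}{l!}\Big|\int e^{-s|u|^2}u^{\otimes l}\,d\zeta\Big|^2,
$$
it reads $Q=\frac b{\Gamma(\kappa)}\int_0^\infty I_s\,s^{-1-b}\,ds$. Given $l\ge1$, there is therefore an $s\in[l/R^2,2l/R^2]$ with $I_s\le Cl\,\Omega^2$. For this $s$ we have $(2s)^l/l!\ge R^{-2l}$, and so
\begin{align*}
\Big|\int u^{\otimes l}d\zeta\Big|&\le e^{sr^2}\Big|\int e^{-s|u|^2}u^{\otimes l}d\zeta\Big|+R^l\int\big|1-e^{-s(|u|^2-r^2)}\big|\,d\nu\\
&\le e^{2l}R^l\Big(\sqrt{I_s}+s\int\big||u|^2-r^2\big|\,d\nu\Big)\le(CR)^l\,\Omega\,.
\end{align*}
Replacing $|u|^{2j}$ by $r^{2j}$, we deduce that $|\int|u|^{2j}u^{\otimes l}d\zeta|\le(CR)^{2j+l}\Omega$ for all $j,l\ge0$. Expanding $\rho^j$ then gives $|\langle\zeta,\rho^j\zeta\rangle|\le(CR)^{2j}\Omega^2$. This settles the case of integer $a$. Otherwise
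\begin{align*}
\rho^a&=\frac1{\Gamma(-a)}\int_0^\infty\Big(e^{-s\rho}-\sum_{j<a}\frac{(-s\rho)^j}{j!}\Big)\frac{ds}{s^{1+a}}\\
&=\frac1{\Gamma(-a)}\int_{R^{-2}}^\infty e^{-s\rho}\,\frac{ds}{s^{1+a}}+R^{2a}F(\rho/R^2)\,,
\end{align*}
with an entire function $F$ depending only on $a$. The first term contributes at most $CR^{2(a-b)}Q/\kappa\le CR^4\Omega^2$ in absolute value, and the second at most $CR^{2a}\Omega^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(a)]
Let $m\ge3$. By Proposition \ref{count}, $3/4\le m/\tau\le4/3$. Put $\bar w=n/N=1+o(1)$.

\medskip
\emph{Step 1.} We choose the radius and the edge length. Let $\sigma$ be uniform on the sphere of radius $r$ in $V^\perp$ and let $t_0=1-L^2-2r^2$. Let $h$ be as in Lemma \ref{cross}, regarded as the kernel $h(u\cdot u')$, and regard $H$ as the kernel $H(1-|u-u'|^2)$. For the measure $\mu_{m,L,r}$ the quantity $\cH$ equals
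$$
\cH_m=n\bar w\,\langle\sigma,H\sigma\rangle+n(n-\bar w)\langle\sigma,h\sigma\rangle\,.
$$
All squared distances are linear in $(L^2,r^2)$ and $H$ is strictly convex, so $\cH_m$ is strictly convex in $(L^2,r^2)$. Let $\xi$ be the scalar product of two independent uniform unit vectors in $\R^m$. A point is critical if
\begin{gather}
\E\,H'(t_0+2r^2\xi)=0\,,\label{crit1}\\
\bar w\,\E\big[(1-\xi)H'(1-2r^2(1-\xi))\big]=(n-\bar w)\,\E\big[\xi H'(t_0+2r^2\xi)\big]\,.\label{crit2}
\end{gather}
For $\epsilon/10\le r^2\le10\epsilon$, equation \eqref{crit1} has a unique solution $t_0=O(r^4)$, continuous in $r$. The left side of \eqref{crit2} is then $2\gamma+o(1)$. Since $\E\xi^2=1/m$, the right side is $(1+o(1))\,4\gamma^2nr^2/m$. So there is a critical point with
$$
2r^2=(1+o(1))\,\frac m{\gamma n}=(1+o(1))\,\frac{\epsilon m}\tau\,.
$$
It is the unique minimum point, and it has the stated asymptotics. We fix these values of $r$, $L$ and $t_0$.

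\medskip
\emph{Step 2.} For $|u|\le R$ consider the potential
$$
\Psi(u):=\bar w\int H(1-|u-u'|^2)\,d\sigma(u')+(n-\bar w)\int h(u\cdot u')\,d\sigma(u')\,.
$$
It depends only on $|y|^2$ and $|v|^2$. By \eqref{crit2}, its derivative with respect to $|y|$ vanishes on $\supp\sigma$, where it takes a constant value $\Psi_0$. We claim that
\begin{equation}\label{Psi}
\Psi(u)-\Psi_0\ge c\kappa R^{-2}(|y|^2-r^2)^2-(2\gamma+o(1))|v|^2 .
\end{equation}

The function $y\mapsto\int|y-y'|^{-2\kappa}d\sigma(y')$ is radial and superharmonic on $V^\perp$, so it is at most $r^{-2\kappa}=(1+o(1))\epsilon^{-\kappa}$. By \eqref{Hder} and the convexity of $H$, it follows that $\Psi(v+y)\ge\Psi(y)-(2\gamma+o(1))|v|^2$.

For $v=0$ we follow \cite{FM} in proving convexity with respect to $|y|^2$. If $f(y)=\varphi(|y|^2)$ on $\R^m$, then
\begin{equation}\label{radial}
\varphi'(|y|^2)=\frac14\int_0^1(\Delta f)(\sqrt s\,y)\,s^{m/2-1}\,ds\,.
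\end{equation}
Using this twice, we see that $4m(m+2)\varphi''(|y|^2)$ is an average of $\Delta^2f$ over the ball of radius $|y|$. Since $m+\beta>4$, we have in the sense of distributions $\Delta^2|y|^\alpha\ge0$ and, for $|y|\le3R$,
$$
-\Delta^2|y|^\beta=\beta(2-\beta)(m+\beta-2)(m+\beta-4)\,|y|^{\beta-4}\ge c\kappa m^2R^{-2}.
$$
After mollification it follows that the first term of $\Psi(y)$ has second derivative at least $c\kappa R^{-2}$ with respect to $|y|^2$. Next, $h(s)=\sum h_ls^l$ with $|h_l|\le C^l$. So the second derivative of the second term is $O(nr^4)=o(1)$. This proves \eqref{Psi}.

The same bounds, together with \eqref{radial}, show that each of the two integrals in the definition of $\Psi$ is $C$-Lipschitz as a function of $(|y|^2,|v|^2)$.

\medskip
\emph{Step 3.} We expand the energy. Let $\zeta_i=\nu_i-\sigma$, $\zeta=\sum w_i\zeta_i$ and
$$
Q_i=-\langle\zeta_i,\rho^b\zeta_i\rangle\,,\qquad Y_i=\E_i(|y|^2-r^2)^2,\qquad\Omega_i^2=\frac{Q_i}{\kappa R^2}+\frac{Y_i}{R^4}+\frac{Z_i}{R^2}\,.
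$$
Lemma \ref{moments} applies to $\zeta_i$ with $\Omega=\Omega_i$. The measures $\zeta_i$ have zero mass and zero mean.

We first estimate the errors in Lemma \ref{cross}. Clearly $\Var_i|u|^2\le2R^4\Omega_i^2$. The function $\int\ell(u\cdot u')d\sigma(u')$ depends only on $|y|^2$, has derivative $O(R^2)$, and vanishes at $r^2$ by \eqref{crit1}. The power series of $\ell$ has no linear term, so $|\int\ell(u\cdot u')d\zeta_j(u')|\le CR^4\Omega_j$ by Lemma \ref{moments}. Hence $\E_i\ell_j^2\le CR^8(\Omega_i^2+\Omega_j^2)$. Since $nR^2\ge1$, Lemma \ref{cross} yields
\begin{equation}\label{reduced}
\cH\ge\cH'+\frac12\sum_{i\ne j}(\bar t_{ij}-t_0)^2+4\gamma^{3/2}\sum_iZ_i-CnR^6\sum_i\Omega_i^2\,,
\end{equation}
where $\cH'=\sum_iw_i^2\langle\nu_i,H\nu_i\rangle+\sum_{i\ne j}w_iw_j\langle\nu_i,h\nu_j\rangle$. Substituting $\nu_i=\sigma+\zeta_i$ gives the identity
\begin{align*}
\cH'-\cH_m&=\langle\sigma,(H-h)\sigma\rangle\sum_i(w_i-\bar w)^2+2\sum_iw_i(w_i-\bar w)\langle\sigma,(H-h)\zeta_i\rangle\\
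&\quad+2\sum_iw_i\int\Psi\,d\zeta_i+\sum_iw_i^2\langle\zeta_i,(H-h)\zeta_i\rangle+\langle\zeta,h\zeta\rangle\,.
\end{align*}
We bound the five terms in turn.

We have $\langle\sigma,(H-h)\sigma\rangle=1+o(1)$. By the end of Step 2, $|\langle\sigma,(H-h)\zeta_i\rangle|\le C(\sqrt{Y_i}+Z_i)\le CR^2\Omega_i$. So the first two terms together are at least $\frac12\sum(w_i-\bar w)^2-CR^4\sum\Omega_i^2$.

By \eqref{Psi}, the third term is at least $c\kappa R^{-2}\sum Y_i-(4\gamma+o(1))\sum Z_i$.

By Lemma \ref{moments}, the fourth term is at least $c\sum Q_i-CR^4\sum\Omega_i^2$.

For the fifth term we use $h_2>0$ and Lemma \ref{moments} once more:
$$
\langle\zeta,h\zeta\rangle=\sum_{l\ge2}h_l\Big|\int u^{\otimes l}d\zeta\Big|^2\ge-\sum_{l\ge3}(CR)^{2l}\Big(\sum_iw_i\Omega_i\Big)^2\ge-CnR^6\sum_i\Omega_i^2\,.
$$

We insert these bounds into \eqref{reduced}. Since $\gamma^{3/2}\ge\gamma+c$, we arrive at
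$$
\cH-\cH_m\ge\frac12\sum_i(w_i-\bar w)^2+\frac12\sum_{i\ne j}(\bar t_{ij}-t_0)^2+R^2\big(c\kappa-CnR^4\big)\sum_i\Omega_i^2\,.
$$
Here $nR^4=n^{-4/5}=o(\kappa)$. As $\mu$ is a minimizer, the left side is nonpositive, so all terms on the right vanish. Thus the masses are equal. All moments of $\zeta_i$ vanish, so $\nu_i=\sigma$. Finally, $\bar t_{ij}=t_0$ now means $|c_i-c_j|=L$. Therefore $\mu=\mu_{m,L,r}$ up to an isometry.
\end{proof}

\section{The cases $m=1$ and $m=2$}

For $m\le2$ the optimizer of \eqref{Km} is not a sphere, and we do not obtain a formula. The geometry of the support can instead be read off from \eqref{twopoint}.

\begin{proof}[Proof of Theorem \ref{main1}(b) and (c)]
\emph{Step 1.} We show that each cluster lies in a Lipschitz graph over $V^\perp$. Write $\Sigma=\Sigma_c+\Sigma_u$ with $\Sigma_c=2\sum w_ic_i\otimes c_i$. Let $\Pi_V$ be the projection onto $V$. By \eqref{gram}, $\Sigma_c=\Pi_V+o(1)$. Within a cluster $\rho\le R^2\le\delta^5$, so $k=1+O(\delta)$ there. With \eqref{kbounds} this gives $B=\Sigma_u+o(1)$. Hence, by \eqref{Sigma},
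\begin{equation}\label{split}
\Sigma=\Pi_V+\gamma^{-1}(I-\Pi_V)+o(1)\,.
\end{equation}

Let $x\in S_i$. Since $x$ is within distance $R$ of $V$, there is a unit vector $e_0\perp x$ within distance $o(1)$ of $V^\perp$. We test \eqref{Hess} with $e_0$. The set $S\setminus S_i$ contributes $4\gamma^2\langle e_0,\Sigma e_0\rangle+o(1)=4\gamma+o(1)$. By \eqref{Hder}, the set $S_i$ contributes at most $-(4\gamma-C\kappa)P(x)+o(1)$. Thus $P\le1+o(1)$ on $S_i$.

For any vectors $e$ and $v\ne0$,
$$
\int_0^1|v+se|^{-2\kappa}ds\le|v|^{-2\kappa}\int_0^1\big|1-s|e|/|v|\big|^{-2\kappa}ds\le(1+C\kappa)|v|^{-2\kappa}.
$$
So the right side of \eqref{twopoint} is at most $(1+o(1))|e|^2$. By \eqref{split}, any two points of $S_i$, with difference $e$ and midpoint $\bar x$, satisfy
\begin{equation}\label{flat}
|\Pi_Ve|=o(1)\,|e|\,,\qquad n(e\cdot\bar x)^2\le C|e|^2 .
\end{equation}
The first bound says that $S_i$ lies in a graph over $V^\perp$ with Lipschitz constant $o(1)$. This proves (c).

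\medskip
\emph{Step 2.} Let $m=1$. By Lemma \ref{hessian}, $\mu$ has no atoms, so $S_i$ is not a point. It remains to show that the projection of $S_i$ to the line $V^\perp$ has no gap. Suppose that $x_0,x_1\in S_i$ project to the endpoints of a gap. Consider the circle through $x_0$ and $x_1$ which lies in their linear span and has center $x_*=(e\cdot\bar x)e/|e|^2$. Its radius is $2^{-1/2}+o(1)$, and $n|x_*|^2\le C$ by \eqref{flat}. Let $x(s)$, $0\le s\le s_1$, be the short arc from $x_0$ to $x_1$, parametrized by arclength, and let $f(s)=U(x(s))$. We claim that $f''''<0$ on $(0,s_1)$.

The function $t(x(s),x')$ is the sum of $2(x(s)-x_*)\cdot(x'-x_*)$ and a term independent of $s$. By \eqref{Sigma}, it is bounded by $C$ in both $L^\infty(w)$ and $L^2(w)$, together with its first four $s$-derivatives. On $S\setminus S_i$ we have $t=o(1)$ and $|H'(t)|\le C|t|$. So every term in the fourth derivative of $H(t)$ contains two factors bounded in $L^2(w)$, and $S\setminus S_i$ contributes $O(1)$ to $f''''$.

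Now let $x'\in S_i$ and $v=x(s)-x'$. Then $0<|v|\le3R$. Because $x'$ projects outside the gap, \eqref{flat} shows that the cosine $\lambda$ of the angle between $v$ and $\dot x(s)$ satisfies $\lambda^2=1-o(1)$. We compute
$$
\frac{d^4}{ds^4}|v|^\beta=\beta(\beta-2)\big(3+6(\beta-4)\lambda^2+(\beta-4)(\beta-6)\lambda^4\big)|v|^{\beta-4}+O(|v|^{\beta-3})\,.
$$
The expression in the large parentheses is $-1+o(1)$, and $R=o(\kappa)$. So this derivative is at least $c\kappa R^{-2}$. The fourth derivative of $|v|^\alpha$ is bounded. Hence $f''''\le C-c\kappa R^{-2}<0$, as claimed.

The function $f$ is $C^1$ on $[0,s_1]$ and attains its minimum at both endpoints, with vanishing derivative. By Rolle's theorem $f''$ has two zeros in $(0,s_1)$. Being strictly concave, $f''$ is negative near $0$. Then $f(s)<f(0)$ for small $s>0$, a contradiction. So each of the $N=d$ clusters is a nondegenerate Lipschitz arc, which proves (b).
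\end{proof}

\end{document}
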